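\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\qn}[1]{\langle #1\rangle}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}

\title{Refined and Strict Unimodality for Fence Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kantarc\i\ O\u{g}uz and Ravichandran proved that the number of ideals of size $k$ in a fence poset is unimodal in $k$. We strengthen this in two ways. We show that unimodality holds for ideals with $j$ marked connected components, for every $j$. It therefore survives giving each component a weight $\lambda\ge1$, and this range is sharp. We also determine the cases of equality: outside two explicit families, the rank sequence increases strictly until it reaches its maximum and decreases strictly after leaving it. Finally, we show that the weighted sequence of every fence is log-concave once $\lambda\ge(3+\sqrt5)/2$.
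\end{abstract}

\section{Introduction}

A \emph{fence} is a poset whose Hasse diagram is a path $x_1,\ldots,x_N$. It is described by a word $w$ of length $N-1$, whose $i$th letter is $U$ if $x_i\prec x_{i+1}$ and $D$ if $x_i\succ x_{i+1}$. A maximal run of $a$ equal letters gives a chain of $a+1$ nodes, called a \emph{segment} of length $a$. For a composition $\alpha$, we write $F(\alpha)$ for the fence with word $U^{\alpha_1}D^{\alpha_2}U^{\alpha_3}\cdots$. Fences starting with $D$ are allowed as well. The number of lower ideals of size $k$ is denoted $r_k$, and $(r_0,\ldots,r_N)$ is the \emph{rank sequence}.

Morier-Genoud and Ovsienko \cite{MGO} met these sequences as the coefficients of their $q$-rational numbers, and conjectured that they are unimodal. McConville, Sagan and Smyth \cite{MSS} proposed a more precise statement. A sequence is \emph{top interlacing} if $a_0\le a_N\le a_1\le a_{N-1}\le\cdots$, the chain ending at the middle, and \emph{bottom interlacing} if its reverse is top interlacing. Compare $w$ with its reversal. We say that $w$ has \emph{top type} if it has a $D$ at the first position where the two differ, and \emph{bottom type} if it has a $U$ there. Palindromes have both types. In these terms, the conjecture of \cite{MSS} became the following theorem.

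\begin{thm}[Kantarc\i\ O\u{g}uz and Ravichandran \cite{KOR}]\label{thm:KOR}
The rank sequence of a fence of top (bottom) type is top (bottom) interlacing. In particular, it is unimodal.
\end{thm}

The proof rests on a rank symmetry of circular fences, which was later explained bijectively by Elizalde and Sagan \cite{ES}. Unimodality has since been extended to circular fences, with one family of exceptions \cite{KOOR}, and to loop fences \cite{KLL}. It has also been applied to Frobenius Lie algebras \cite{GILM}.

Our main result shows that Theorem \ref{thm:KOR} is the first of a family of inequalities. For an ideal $I$, let $c(I)$ be the number of its connected components. Let $u(I)$ be the number of ascending segments that meet both $I$ and its complement. Put
\[
u^{(j)}_k=\sum_{|I|=k}\binom{u(I)}{j},\qquad c^{(j)}_k=\sum_{|I|=k}\binom{c(I)}{j},\qquad R_\lambda(F;q)=\sum_I\lambda^{c(I)}q^{|I|}.
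\]
For $j=0$, both sequences are the rank sequence.

\begin{thm}\label{thm:main}
Let $F$ be a fence with $N$ nodes and let $j\ge0$.
\begin{enumerate}
\item[(a)] If $F$ has top (bottom) type, then $(u^{(j)}_0,\ldots,u^{(j)}_N)$ is top (bottom) interlacing.
\item[(b)] We have $c^{(j)}_i\le c^{(j)}_k$ whenever $|k-N/2|<|i-N/2|$.
\end{enumerate}
In particular, both sequences are unimodal, and $R_\lambda(F;q)$ is unimodal for every real $\lambda\ge1$.
\end{thm}

\begin{example}\label{ex:first}
For $F(2,1,1,2)$, the sequences $c^{(0)},\ldots,c^{(3)}$ are
\[
(1,3,5,5,5,3,2,1),\quad(0,3,8,11,10,7,4,1),\quad(0,0,3,7,7,5,2,0),\quad(0,0,0,1,2,1,0,0).
\]
Marking components cannot be replaced by fixing their number. The connected ideals of this fence are counted by $(0,3,2,0,2,0,0,1)$.
\end{example}

\begin{example}\label{ex:sharp}
The coefficients of $R_\lambda(F(2,2);q)$ are $(1,\,2\lambda,\,2\lambda+\lambda^2,\,2\lambda^2,\,\lambda^2,\,\lambda)$. This sequence is not unimodal for any $0<\lambda<1$, so Theorem \ref{thm:KOR} lies exactly at the end of the valid range of weights. It is not log-concave for any $0<\lambda<2$.
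\end{example}

Next we decide when the inequalities in the unimodality theorem are strict, as Pak and Panova \cite{PP} did for $q$-binomial coefficients. Passing to the dual poset reverses the rank sequence, so it is enough to look at the lower half.

\begin{thm}\label{thm:strict}
Let $F$ be a fence with $N$ nodes and let $1\le k<N/2$. Then $r_{k-1}<r_k$, except in the following cases, where $r_{k-1}=r_k$.
\begin{enumerate}
\item[(a)] Some segment has length $a>N-k-\varepsilon$. Here $\varepsilon=1$ if the lowest node of that segment is $x_1$ or $x_N$, and $\varepsilon=0$ otherwise.
\item[(b)] The word of $F$ is $D^aU^b$ with $a,b\ge1$, and $k=1$.
\item[(c)] $F\cong F(a,1,b)$ with $a<b$, and $k=a+1$.
\item[(d)] $F\cong F(c+d-1,1,c,d)$ with $c,d\ge 1$, and $k=c+d$.
\end{enumerate}
\end{thm}

Equalities at the very middle reduce to this list too, as we explain at the end of Section \ref{sec:strict}. Call a unimodal sequence \emph{trapezoidal} if two adjacent terms are equal only when they are maximal.

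\begin{corollary}\label{cor:trap}
The rank sequence of a fence is trapezoidal if and only if the fence does not have exactly two segments and is not isomorphic to $F(a,1,b)$ with $a\ne b$. If no segment is longer than $N/2$, the maximum is attained at most three times.
\end{corollary}

Rank sequences need not be log-concave, as was observed in \cite{KOR}. A moderate weight removes this defect for all fences at once.

\begin{thm}\label{thm:lc}
The polynomial $R_\lambda(F;q)$ is log-concave for every fence $F$ if $\lambda\ge(3+\sqrt5)/2$. If every segment of $F$ has length at least $2$, then $\lambda\ge2$ is enough, and this bound is sharp.
\end{thm}

The idea of closing a fence into a circular one, and comparing the result with smaller fences, is taken from \cite{KOR}. With weights, fixing an end node leaves a boundary weight behind, so we have to run the induction on three polynomials together. The resulting formulas write each of them as a positive sum of intervals centred near $N/2$, and they are precise enough to locate the equalities. Our proofs do not assume Theorem \ref{thm:KOR}.

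\section{Notation and Terminology}

Ideals are lower ideals. We allow the fence with one node and the empty fence, and regard both as palindromic. We write $[n]=1+q+\cdots+q^{n-1}$. Note that $u(I)$ is the number of indices $i$ with $x_i\in I$ and $x_{i+1}\notin I$.

Until Section \ref{sec:lc} it is convenient to centre all polynomials. Put $q=v^2$ and $\mu=\lambda-1$, with $\lambda$ an indeterminate, and define
\[
H(F)=\sum_I\lambda^{u(I)}v^{2|I|-N},\qquad C(F)=\sum_I\lambda^{c(I)}v^{2|I|-N},\qquad C^\circ(F)=\sum_I\lambda^{c(F\setminus I)}v^{2|I|-N}.
\]
The coefficients of $\mu^j$ in $H$ and $C$ are the generating functions of $u^{(j)}$ and $c^{(j)}$. Let $F^*$ be the dual poset with its nodes listed backwards. Its word is the reversal of $w$. Taking complements shows that the substitution $v\mapsto v^{-1}$ sends $H(F)$ to $H(F^*)$, and $C^\circ(F)$ to $C(F^*)$.

For a Laurent polynomial $f$ in $v$, define
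\[
W(f)=\frac{f(v)-f(v^{-1})}{v-v^{-1}},\qquad \qn n=W(v^n),\qquad \delta=v+v^{-1}.
\]
Thus $\qn n=v^{1-n}+v^{3-n}+\cdots+v^{n-1}$ for $n\ge1$, and $\qn{-n}=-\qn n$. The map $W$ is linear over the \emph{symmetric} Laurent polynomials, those invariant under $v\mapsto v^{-1}$, and it sends them to $0$. Every $f$ satisfies
\begin{equation}\label{eq:dec}
f=-W(v^{-1}f)+vW(f)=W(vf)-v^{-1}W(f).
\end{equation}

Let $\KK$ be the set of sums of terms $\mu^j\qn n$ with $j\ge0$ and $n\ge1$, including the empty sum. It is closed under multiplication, because $\qn a\qn b=\qn{a+b-1}+\qn{a+b-3}+\cdots+\qn{|a-b|+1}$ for $a,b\ge1$. Let $\CC=v^{-1}\KK+\KK+v\KK$. Since $W(v^mf)=\qn mf$ for symmetric $f$, we have
\begin{equation}\label{eq:lean}
W(v^mf)\in\KK\quad\text{and}\quad -W(v^{-m}f)\in\KK\qquad\text{for all }f\in\CC,\ m\ge1.
\end{equation}

In terms of ranks, $v^{-1}\qn n$, $\qn n$ and $v\qn n$ are indicator functions of intervals centred at $(N-1)/2$, $N/2$ and $(N+1)/2$. So Theorem \ref{thm:main}(b) follows from $C\in\CC$. Likewise, $H\in\KK+v\KK$ makes every $u^{(j)}$ top interlacing, and $H\in\KK+v^{-1}\KK$ makes every $u^{(j)}$ bottom interlacing.

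\section{Circular Fences}

Give each node the state $1$ if it lies in the ideal and $0$ otherwise. The weights of a step and of the node it leads to are recorded by the matrices
\[
M_U=\begin{pmatrix}v^{-1}&0\\ \lambda v^{-1}&v\end{pmatrix},\qquad M_D=\begin{pmatrix}v^{-1}&v\\0&v\end{pmatrix},
\]
whose rows and columns are indexed by the states $0,1$. The trace of a product of these matrices is the weighted sum over the states of the corresponding circular fence. For $\lambda=1$, the next proposition is the symmetry theorem of \cite{KOR}, which is treated by matrix methods in \cite{KOOR,LMG}. The proof is the classical argument for Fricke's trace identities.

\begin{prop}\label{prop:sym}
The trace of any product of $M_U$ and $M_D$ is symmetric.
\end{prop}
\begin{proof}
Both matrices have determinant $1$ and trace $\delta$, and $\operatorname{tr}(M_UM_D)=\delta^2+\lambda-2$. The Cayley--Hamilton theorem and its polarization give
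\[
M_U^2=\delta M_U-1,\qquad M_D^2=\delta M_D-1,\qquad M_UM_D+M_DM_U=\delta(M_U+M_D)+\lambda-2.
\]
Hence every product is a $\mathbb Z[\delta,\lambda]$-combination of $1$, $M_U$, $M_D$ and $M_UM_D$. The traces of these four matrices lie in $\mathbb Z[\delta,\lambda]$.
\end{proof}

Now fix a nonempty fence $F$. Let $g_{ij}$ be the part of $H$ coming from ideals in which $x_1$ has state $i$ and $x_N$ has state $j$. Since $c(I)$ equals $u(I)$ plus the state of $x_N$,
\begin{equation}\label{eq:HC}
H=g_{00}+g_{01}+g_{10}+g_{11},\qquad C=H+\mu(g_{01}+g_{11}).
\end{equation}
Define
\[
S=W(g_{01}),\qquad T=W(g_{11}),\qquad A=W(vg_{11}),\qquad A'=-W(v^{-1}g_{00}).
\]

\begin{prop}\label{prop:id}
We have $W(H)=S$, $-W(v^{-1}C)=A$, and
\begin{equation}\label{eq:C}
C=A+\mu vT+\lambda vS=A'+\mu vT-\lambda v^{-1}S.
\end{equation}
\end{prop}
\begin{proof}
Close up $F$ by a path from $x_N$ to $x_1$ with word $D$, $UD$ or $UU$. By Proposition \ref{prop:sym}, the three resulting sums
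\[
g_{00}+g_{10}+g_{11},\qquad v^{-1}C+vg_{11},\qquad v^{-1}g_{00}+\lambda\delta g_{01}+vg_{11}
\]
are symmetric, so $W$ sends them to $0$. The first gives $W(H)=S$ and $W(C)=\lambda S+\mu T$. The second gives $-W(v^{-1}C)=A$. The first formula in \eqref{eq:C} now follows from \eqref{eq:dec}. The third sum gives $A=A'-\lambda\delta S$, and hence the second formula.
\end{proof}

The polynomials $g_{ij}$ come from smaller fences.

\begin{lemma}\label{lem:trim}
Each of the following identities holds for some $m\ge1$ and some fence $F'$ with $N-m$ nodes, both depending on the identity:
\[
g_{11}=v^mC^\circ(F'),\qquad g_{00}=v^{-m}C(F'),\qquad g_{00}+g_{10}=v^{-m}C(F'),\qquad g_{01}+g_{11}=v^mH(F').
\]
If $w$ has no letter $D$, then $g_{01}=0$. Otherwise, suppose that $w$ starts with exactly $a\ge0$ letters $U$ and ends with exactly $b\ge 0$ letters $U$. Let $F''$ be obtained by deleting the first $a+1$ and the last $b+1$ nodes. Then $g_{01}=v^{b-a}H(F'')$.
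\end{lemma}
\begin{proof}
If an end node has prescribed state $1$, delete it with everything below it. If it has prescribed state $0$, delete it with everything above it. This removes an initial interval of nodes, a final interval, or both. The states of the remaining nodes form an arbitrary ideal of the remaining fence.

It remains to compare weights. If both ends lie in $I$, then $u(I)=c(F\setminus I)$. If $x_N\notin I$, then $u(I)=c(I)$. Finally, $u$ is unchanged by deleting an initial interval outside $I$ or a final interval inside $I$.
\end{proof}

\section{An Example}

Take $F=F(2,1,1,2)$, with word $UUDUDD$. If both ends are outside the ideal, only $x_4$ is free, so $g_{00}=v^{-7}+\lambda v^{-5}$. If $x_1$ is outside and $x_7$ is inside, the free nodes are $x_4\prec x_5\succ x_6$, so $g_{01}=v^{-5}+(1+\lambda)v^{-3}+\lambda v^{-1}+v$. Treating $g_{11}$ in the same way, we find
\[
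A'=\qn8+\lambda\qn6,\qquad -S=\qn5+(1+\lambda)\qn3+\mu\qn1,\qquad T=\qn7+2\lambda\qn5+\lambda(1+\lambda)\qn3+\lambda\mu\qn1.
\]
All three lie in $\KK$, so the second formula in \eqref{eq:C} shows that $C\in\CC$. At $\lambda=1$, it reads
\[
C=\qn8+\qn6+v^{-1}\bigl(\qn5+2\qn3\bigr).
\]
This writes the rank sequence as a sum of the intervals $[0,7]$, $[1,6]$, $[1,5]$, $[2,4]$ and $[2,4]$. None of them starts at $3$, which explains the equality $r_2=r_3$ in Example \ref{ex:first}.

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction on $N$ that $C,C^\circ\in\CC$, that $H\in\KK+v\KK$ for top type, and that $H\in\KK+v^{-1}\KK$ for bottom type. We also show that $W(H)\in\KK$ for top type and $W(H)\in-\KK$ for bottom type. For the empty fence, all three polynomials equal $1$. Let $N\ge1$. By Lemma \ref{lem:trim}, \eqref{eq:lean} and the induction hypothesis, $A$, $A'$ and $T$ lie in $\KK$.

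\begin{claim}\label{cl:S}
We have $S\in\KK$ for top type and $S\in-\KK$ for bottom type.
\end{claim}
If $w$ has no $D$, then $S=0$. Otherwise $S=W(v^{b-a}H(F''))$, in the notation of Lemma \ref{lem:trim}. If $a<b$, then $w$ has top type only, and $S\in\KK$ by \eqref{eq:lean}. If $a>b$, then $w$ has bottom type only, and $S\in-\KK$. If $a=b$, then $F$ and $F''$ have the same types, and the induction hypothesis applies to $S=W(H(F''))$.

\begin{claim}
We have $C,C^\circ\in\CC$.
\end{claim}
For $C$, use the first formula in \eqref{eq:C} if $S\in\KK$, and the second if $S\in-\KK$. For $C^\circ$, apply this to $F^*$.

\begin{claim}\label{cl:H}
Both $-W(v^{-1}H)$ and $W(vH)$ lie in $\KK$.
\end{claim}
Put $E=W(v^{-1}(g_{01}+g_{11}))$. By Lemma \ref{lem:trim}, $E=W(v^{m-1}H(F'))$ with $m\ge1$. So $E$ lies in $\KK$ or in $-\KK$, by \eqref{eq:lean} if $m\ge2$ and by the induction hypothesis if $m=1$. From \eqref{eq:HC} and Proposition \ref{prop:id}, we get two expressions:
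\[
-W(v^{-1}H)=A+\mu E=-W\bigl(v^{-1}(g_{00}+g_{10})\bigr)-E.
\]
If $E\in\KK$, the first lies in $\KK$. If $E\in-\KK$, the second does, by Lemma \ref{lem:trim} and \eqref{eq:lean}. Applying this to $F^*$ gives $W(vH)\in\KK$.

Since $W(H)=S$, Claims \ref{cl:S} and \ref{cl:H} together with \eqref{eq:dec} give the statements about $H$. This completes the induction and proves (a) and (b). The inequalities in (b) are preserved by nonnegative linear combinations, and $R_\lambda=\sum_{j,k}(\lambda-1)^jc^{(j)}_kq^k$. So $R_\lambda$ is unimodal for $\lambda\ge1$.
\end{proof}

\section{Strict Unimodality}\label{sec:strict}

In this section $\lambda=1$, so $H=C=C^\circ=\sum_y\rho(y)v^y$, where $\rho(2k-N)=r_k$ and $\rho$ vanishes elsewhere. By Theorem \ref{thm:main}, $\rho(y)\le\rho(y')$ whenever $|y'|<|y|$ and both have the parity of $N$.

For $|x|<N$ with $x\equiv N+1\pmod 2$, we say that \emph{step $x$ is flat} if $\rho(x-1)=\rho(x+1)$. The step from $r_{k-1}$ to $r_k$ is step $2k-1-N$, and duality changes the sign of $x$. Thus Theorem \ref{thm:strict} is about the steps with $|x|\ge2$.

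We call such a step \emph{forced} by a segment of length $a$ if
\[
|x|\le 2(a+\varepsilon)-N-1.
\]
Here $\varepsilon=1$ if $x<0$ and the lowest node of the segment is an end of the fence, or if $x>0$ and its highest node is an end. Otherwise $\varepsilon=0$. This is case (a) together with its dual. The steps in cases (b), (c), (d) and their duals are called \emph{sporadic}.

\begin{lemma}\label{lem:flat}
Forced and sporadic steps are flat. In cases (a) and (d), the common value is the maximum of the rank sequence. In cases (b) and (c), we have $r_k<r_{k+1}$.
\end{lemma}
\begin{proof}
In case (a), we have $a\ge N-k>N/2$. Let $k\le l\le a$. An ideal of size $l$ has at least $2-\varepsilon$ nodes on the segment, and it does not contain the top of the segment. Removing its highest node on the segment is a bijection to the ideals of size $l-1$, whose inverse adds the next node of the segment. So $r_{k-1}=\cdots=r_a$, and this range contains the middle ranks.

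In case (d), put $a=c+d-1$, so that $k=a+1$. Apply the same map to the first segment and to ideals of size $k$, none of which contains the top of that segment. The map is undefined on the ideals that avoid the segment. There is exactly one of these, since the other $a+2$ nodes have a unique maximum. Its image misses exactly one ideal of size $a$, the one contained in the segment. So $r_{k-1}=r_k$. This value is maximal because $F$ has bottom type and $k=(N-1)/2$.

Cases (b) and (c) can be read off from the rank polynomials $1+q[a+1][b+1]$ and $[a+2][b+2]-q^{a+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
We show by induction on $N$ that every flat step at distance at least $2$ from the middle is forced or sporadic. For chains, all such steps are forced. For two segments, the statement follows from the polynomial $1+q[a+1][b+1]$ and duality. So suppose that $F$ has at least three segments.

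After dualizing and relabelling, we may assume that $F$ has top type and that its word is
\[
U^a\cdots U^b\qquad\text{or}\qquad D^a\cdots U^b,\qquad\text{with } 1\le a\le b,
\]
where $a$ and $b$ are the lengths of the two end segments. Let $x\ge2$, and suppose that one of the steps $\pm x$ is flat but not forced. Put $y=x-1$ if this step is $+x$, and $y=x+1$ if it is $-x$. The step is not forced by the last segment, which means that
\begin{equation}\label{eq:y}
y\ge 2b-N+2.
\end{equation}
Top interlacing gives $\rho(-x-1)\le\rho(x+1)\le\rho(1-x)\le\rho(x-1)$. Flatness therefore implies
\[
\rho(1-x)=\rho(x+1)\qquad\text{and}\qquad\rho(y)=\rho(-y).
\]

Write $g_{11}=v^mH(F')$ and $g_{01}=v^{e}H(F'')$ as in Lemma \ref{lem:trim}. Let $\rho',N'$ and $\rho'',N''$ refer to $F'$ and $F''$. Comparing coefficients in $-W(v^{-1}H)=A$ and $W(H)=S$ gives
\begin{align}
\rho(1-x)-\rho(x+1)&=\rho'(x-m-1)-\rho'(-x-m-1),\label{eq:A}\\
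\rho(y)-\rho(-y)&=\rho''(y-e)-\rho''(-y-e).\label{eq:S}
\end{align}
So both right hand sides vanish. Note that $m\ge b+2\ge3$.

\begin{claim}\label{cl:x}
We have $x\le 2m-N-1$.
\end{claim}
Suppose that the two equal terms on the right of \eqref{eq:A} are nonzero. Since $x\ge2$ and $m\ge3$, we have
\[
\rho'(-x-m-1)\le\rho'(-x-m+1)\le\rho'(-x-m+3)\le\rho'(x-m-1),
\]
so all four terms are equal. Thus the step $-(x+m)\le-5$ of $F'$ is flat, and so is the next step. By Lemma \ref{lem:flat}, the step $-(x+m)$ is not sporadic. By induction it is forced, so $x+m\le2(c'+\varepsilon)-N'-1$ for a segment of $F'$ of some length $c'$.

This segment lies in a segment of $F$ of some length $c$, and $c'+\varepsilon\le c$. Indeed, $F\setminus F'$ is an ideal containing both ends of $F$. So if the segment has lost no node, then its lowest node still has two neighbours in $F'$. Since $N'=N-m$, we obtain $x\le2c-N-1$. Then both steps $\pm x$ of $F$ are forced, a contradiction.

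Hence $\rho'(x-m-1)=0$. As $x<N$, this requires $x-m-1\le-N'-2$, which is the claim.

\medskip
\noindent\emph{Case 1: the word is $U^a\cdots U^b$.} Here $m=b+2$, $e=b-a$ and $N''=N-a-b-2$. By Claim \ref{cl:x} and \eqref{eq:y}, we have $y=2b-N+2+2i$ with $i\in\{0,1\}$. Moreover, $i=1$ is possible only when $y=x+1\ge3$. The right side of \eqref{eq:S} is $r_i(F'')-r_{i-y}(F'')=r_i(F'')$. It vanishes only if $i=1$ and $F''$ is empty. Then $F=F(a,1,b)$ and the step is $-x=-(b-a+1)$. This is case (c).

\medskip
\noindent\emph{Case 2: the word is $D^a\cdots U^b$.} Now $F$ has at least four segments. Let $M\ge2$ be the total length of the segments other than the first and the last. We have $N=a+b+M+1$, $m=a+b+2$, $e=b$ and $N''=a+M-1$. The word of $F''$ is obtained by deleting the first letter and the final $DU^b$. Claim \ref{cl:x} reads
\begin{equation}\label{eq:x}
2\le x\le a+b+2-M,\qquad\text{so that}\quad M\le a+b.
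\end{equation}
If $b=1$, the word is $DUDU$ and the rank sequence is $(1,2,3,3,3,1)$. The step must be $+2$, which is dual to case (d) with $c=d=1$.

Assume that $b\ge2$. By \eqref{eq:y} and \eqref{eq:x}, we have $|y-b|\le N''$, so the two equal terms on the right of \eqref{eq:S} are nonzero. The value $\rho''(-y-b+2)$ lies between them. Hence the step $-(y+b-1)\le-2$ of $F''$ is flat, and by induction it is forced or sporadic.

\emph{Suppose that it is forced}, by a segment of length $c'$. Then
\begin{equation}\label{eq:forced}
y\le2(c'+\varepsilon)+2-N.
\end{equation}
If this segment comes from the first segment of $F$, then $c'=a-1$ and $\varepsilon=0$, which contradicts \eqref{eq:y}. So it comes from a middle segment, of some length $c\le M-1$. We have $c'+\varepsilon\le c$, except when $a=1$ and the segment is the second one, in which case $c'+\varepsilon=c+1$. Adding \eqref{eq:x} and \eqref{eq:forced} gives
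\[
3\le x+y\le2(c'+\varepsilon-M)+3.
\]
So we are in the exceptional situation, with $M=c+1$, $x=2$, $y=1$ and equality in the upper bound for $x$. This gives $c=b$. The word is $DU^bDU^b$ and the step is $+2$, which is dual to case (d) for $F(b,1,b,1)$.

\emph{Suppose that it falls under case (b).} Then $y+b=N''$, and \eqref{eq:S} says that $r_y(F'')=1$. As $1\le y<N''$, this gives $y=1$, so our step is $+2$. The word of $F$ is $D^aU^cDU^b$ with $a+c=N''=b+1$. This is dual to case (d) for $F(c+a-1,1,c,a)$.

\emph{Suppose that it falls under case (c).} The word of $F''$ is then $U^iDU^j$ or $D^jUD^i$, with $i\ge1$ and $j-i+1=y+b-1\ge b$. In the first situation, $a=1$ and $M=i+j+2\ge b+3$, contradicting \eqref{eq:x}. In the second, $j=a-1$ and so $j-i+1<a\le b$, again a contradiction.

\emph{Suppose that it falls under case (d).} Then $y+b-1=2$, so $b=2$. The word of $F''$ starts with $U$ and has at least four letters, so $a=1$ and $M\ge5$. This contradicts \eqref{eq:x}.

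Every possibility that did not lead to a contradiction gave a sporadic step. With Lemma \ref{lem:flat}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trap}]
A flat step with $|x|\le1$ involves a maximal term. By Theorem \ref{thm:strict} and Lemma \ref{lem:flat}, the flat steps below the maximum are therefore exactly those of cases (b), (c) and their duals. The dual of $F(a,1,b)$ is $F(b,1,a)$, so the first statement follows.

If no segment is longer than $N/2$, then no step is forced. The flat steps at the maximum are then among $\pm1$ when $N$ is even. When $N$ is odd, they are among $0$ and one of $\pm2$, since case (d) and its dual exclude each other.
\end{proof}

The steps $0$ and $\pm1$ can be decided from the same list. Identities \eqref{eq:A} and \eqref{eq:S} hold for every fence that is not a chain and for all $x,y\ge1$. With $x=1$, the first says that step $+1$ is flat exactly when $\rho'(-m)=\rho'(-m-2)$, where $m\ge2$. So either both of these terms vanish, or the step $-(m+1)$ of $F'$ is one of those in Theorem \ref{thm:strict}. Step $-1$ is dual. With $y=1$, the second identity transfers step $0$ to the step $-e$ of the smaller fence $F''$.

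\section{Log-concavity}\label{sec:lc}

We return to polynomials in $q$, and fix a real $\lambda\ge2$ with $\mu=\lambda-1$. For polynomials $f,g$, let $f\wedge g$ be the array $(f_ig_j-f_jg_i)_{i<j}$. Inequalities between arrays or polynomials are entrywise. Write $f\preceq g$ if $f\wedge g\ge0$. This is the likelihood ratio order from the theory of total positivity \cite{Kar}. Put $L(f)=f\wedge qf$, so that $L(f)\ge0$ implies that $f$ is log-concave.

For polynomials with nonnegative coefficients, $f\preceq g\preceq h$ and $g\ne0$ imply $f\preceq h$. To see this, let $i<j$ with $f_jh_i>0$. If $g_i=g_j=0$, then $f\preceq g$ forces $g_l=0$ for $l<j$, and $g\preceq h$ forces $g_l=0$ for $l>i$, which is impossible. So one of $g_i,g_j$ is positive, and the inequalities $f_ig_j\ge f_jg_i$ and $g_ih_j\ge g_jh_i$ show that both are. Multiplying them gives $f_ih_j\ge f_jh_i$.

Call a triple $(f,Y,Z)$ of polynomials with nonnegative coefficients \emph{good} if
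\[
f\ne0,\qquad f+Z=qf+Y,\qquad f\preceq Z,\qquad Y\preceq qf.
\]
Writing $h=f+Z$, we then have $f\preceq h\preceq qf$, and so $L(f)\ge0$. A good triple is
\begin{itemize}
\item \emph{$\kappa$-rising} if $L(Z)\ge0$, $Z\le qf$ and $f\wedge Z\le\kappa L(f)$;
\item \emph{$\kappa$-falling} if $L(Y)\ge0$, $Y\le f$ and $Y\wedge qf\le\kappa L(f)$.
\end{itemize}
For large $d$, the \emph{mirror image} $\bigl(q^df(1/q),\,q^{d+1}Z(1/q),\,q^{d+1}Y(1/q)\bigr)$ exchanges these two properties.

\begin{lemma}\label{lem:moves}
Let $(f,Y,Z)$ be $\kappa$-rising.
\begin{enumerate}
\item[(a)] The triple $(h,Y,qZ)$ is $1$-rising, where $h=f+Z$.
\item[(b)] If $\kappa\le\mu$, then $(G,\lambda f,qG-Z)$ is $(\lambda/\mu)$-falling, where $G=Z+\lambda f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $h+qZ=qh+Y$, as well as $h\preceq qf\preceq qZ$ and $Y\preceq qf\preceq qh$. So the triple is good. Clearly $L(qZ)\ge0$ and $qZ\le qh$. Finally,
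\[
L(h)-h\wedge qZ=Y\wedge h=Y\wedge qf\ge0.
\]

(b) We have $qG-Z\ge0$, $\lambda f\le G$ and $L(\lambda f)\ge0$, and the linear relation is immediate. Since $f\preceq qf\preceq qZ$,
\[
B:=\lambda f\wedge qG=\lambda(f\wedge qZ)+\lambda^2L(f)\ge\lambda^2L(f)\ge0.
\]
Next, $Z\wedge qf=Y\wedge qf-L(f)\ge-L(f)$. Therefore
\[
L(G)=B+L(Z)+\lambda(Z\wedge qf)\ge B-\lambda L(f).
\]
It follows that $B\le(\lambda/\mu)L(G)$ and that $L(G)\ge\lambda\mu L(f)$. The last inequality gives
\[
G\wedge(qG-Z)=L(G)-\lambda(f\wedge Z)\ge\lambda(\mu-\kappa)L(f)\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lc}]
Extend the word of $F$ to $DwU$ by adding nodes $x_0$ and $x_{N+1}$, and read it from left to right. At each stage, sum the weights $q^{|I|}\lambda^{u(I)}$ over those ideals of the part read so far that avoid $x_0$. Let $P_1$ and $P_0$ be the contributions in which the current node has state $1$ and $0$. The letters act by
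\[
U:(P_0,P_1)\mapsto(P_0+\lambda P_1,\,qP_1),\qquad D:(P_0,P_1)\mapsto(P_0,\,qP_0+qP_1).
\]
At the end, $P_0=R_\lambda(F;q)$.

After a letter $U$, form the triple with $f=P_0$ and $Z=\lambda P_1$. After a letter $D$, form the triple with $f=P_1/q$ and $Y=P_0$. The remaining entry is determined by $f+Z=qf+Y$. The first letter gives $(1,1,q)$, which is $1$-falling.

Repeating a letter performs the move of Lemma \ref{lem:moves}(a), which is its own mirror image. Reading $D$ after $U$ performs the move in (b), up to the factor $1/\lambda$. Reading $U$ after $D$ produces $f'=Y+\lambda qf$ and $Z'=\lambda q^2f$, which is the mirror image of the move in (b). Hence the triple is rising after each $U$ and falling after each $D$, provided that $\kappa\le\mu$ at each change of direction.

We have $\kappa=\lambda/\mu$ just after a change of direction, and $\kappa=1\le\mu$ at all other times. If $\lambda\ge(3+\sqrt5)/2$, then $\lambda\le\mu^2$, so the condition always holds. If all segments have length at least $2$, then no two changes of direction are consecutive, and it holds again. In both cases the final triple is good, so $R_\lambda(F;q)$ is log-concave. Sharpness was shown in Example \ref{ex:sharp}.
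\end{proof}

\section{Comments, Questions and Future Directions}

\begin{itemize}
\item \textbf{The threshold for log-concavity:} For fences with segments of length $1$, we have not settled the range $2\le\lambda<(3+\sqrt5)/2$. We know of no counterexample there. Is $\lambda\ge2$ enough for every fence?

\item \textbf{The unweighted case:} Theorem \ref{thm:lc} says nothing about $\lambda=1$, where Conflitti \cite{Con} conjectured log-concavity for zigzags with $N\ne3$. The fence $F(2,1,1,1,1,2)$ has six segments and rank sequence $(1,4,8,11,12,11,9,5,3,1)$, which is not log-concave. Is six the largest number of segments for which this can happen?

\item \textbf{Circular fences:} Proposition \ref{prop:sym} shows that the rank symmetry of circular fences holds separately for each number of components. It would be interesting to extend the bijection of \cite{ES} to this setting, and to find the circular analogue of Theorem \ref{thm:strict}.
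\end{itemize}

\end{document}
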